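\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Lusztig series and Gauss sums of general linear groups over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the partition into Lusztig series to all irreducible representations of $\GL_n(\Fq[[\pi]]/\pi^r)$, with no condition on $n$, $r$ or $q$; the series are defined by the Gauss sums of Shintani lifts. We prove that each series contains exactly one regular representation, and that the partition is the finest one compatible with restriction from $\GL_n(\Fq((\pi)))$. Every higher Deligne--Lusztig representation is supported on a single series, and the representations attached to intersections of Springer fibres with Deligne--Lusztig varieties are supported on the series of the trivial representation. The series of $\GL_2$ over finite dual numbers are listed.
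\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a prime power $q$ and put $\cO_r=\Fq[[\pi]]/\pi^r$. For $r\geq2$ no classification of the irreducible representations of $\GL_n(\cO_r)$ is known, so one may start with a coarser question: Into which natural families do they fall? For $r=1$ the answer goes back to Green \cite{Green} and Deligne--Lusztig \cite{DL}. There are $q^n-q^{n-1}$ Lusztig series, each series contains exactly one regular representation, and each Deligne--Lusztig representation is supported on a single series.

\vspace{2mm} For $r\geq2$ only parts of this picture have been available. The orbit of a representation \cite{Hill} records its restriction to an abelian congruence subgroup. Lusztig's disjointness theorem for higher Deligne--Lusztig representations \cite{Lusztig} involves only the last congruence subgroup of the torus; for inner products beyond the generic case see \cite{Chan}. Moreover, these representations miss many irreducible ones \cite{Stasinski}. In his study of Shintani descent over $\cO_r$, Chen \cite{Chen} constructed further virtual representations $R_{u,w}$ by intersecting a Springer fibre with Deligne--Lusztig varieties (see also \cite{Chen2}), and determined their primitivity for certain cycles $w$. In this paper we construct the series for all $n$, $q$ and $r\geq2$, and we locate both kinds of geometric representations in them.

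\vspace{2mm} In Section~\ref{sec:pre} we prepare the Shintani lifting $\rho\mapsto\rho^{(m)}$ from $\Fq$ to $\mathbb{F}_{q^m}$ for unit groups of algebras. This is only a tool here, and the proof combines methods of Kawanaka \cite{Kawanaka}, Gyoja \cite{Gyoja}, Halasi \cite{Halasi} and Boyarchenko \cite{Boyarchenko}.

\vspace{2mm} In Section~\ref{sec:local} we study the non-abelian Gauss sums of Kondo \cite{Kondo} and Bushnell--Fr\"ohlich \cite{BF}. We show that, for $q\geq(n+1)^2$, a regular representation is determined by the Gauss sums of its twists; see Proposition~\ref{prop:converse}. Converse theorems of this kind over finite fields are due to Nien--Zhang \cite{NZ}.

\vspace{2mm} In Section~\ref{sec:series} we put two representations in the same series if their lifts have the same Gauss sums, and we prove the main result, Theorem~\ref{thm:main}: \emph{Every series contains exactly one regular representation}. Thus every irreducible representation has a canonical regular companion, and there are $q^{rn}-q^{rn-1}$ series. The theorem also describes the series without Gauss sums. They form the finest partition such that, for every irreducible smooth representation of $\GL_n(\Fq((\pi)))$, all the representations of $\GL_n(\cO_r)$ occurring in it lie in one part. This may be viewed as a positive depth counterpart, for $\GL_n$, of the depth zero stable centre of \cite{BKV}. The theorem holds for $\GL_n(\mathbb{Z}/p^r)$ as well; see Remark~\ref{rem:mixed}.

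\vspace{2mm} In Section~\ref{sec:DL} we give two applications. First, every higher Deligne--Lusztig representation is supported on a single series, whatever the torus and its character, and abelian Gauss sums decide when two of them belong to the same series; see Theorem~\ref{thm:DL}. For principal series this gives an exact criterion for the existence of a common constituent. Second, all the $R_{u,w}$ are supported on the series of the trivial representation, and together they contain exactly one regular representation; see Theorem~\ref{thm:Springer}. Both theorems concern the virtual representations; we make no claim on individual cohomology groups.

\vspace{2mm} In Section~\ref{sec:expl} we list the series of $\GL_2(\cO_2)$.

\section{Preliminaries}\label{sec:pre}

Let $H$ be a connected affine algebraic group defined over $\Fq$, with Frobenius endomorphism $F$, and fix $m\geq1$. We form $\widetilde H=H^{F^m}\rtimes\langle F\rangle$, where $F$ has order $m$ and $FxF^{-1}=F(x)$.

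\begin{defi}
For $h\in H^{F^m}$ write $h=a^{-1}F(a)$ with $a\in H$. The norm $N(h)$ is the conjugacy class of $F^m(a)a^{-1}$ in $H^F$.
\end{defi}

The norm induces a bijection from the $H^{F^m}$-orbits in the coset $H^{F^m}F$ to the conjugacy classes of $H^F$, and it preserves the orders of stabilisers; see \cite[I.7]{DM}. So $f\mapsto f\circ N$ is an isometry for the usual inner products. By definition $N$ commutes with homomorphisms defined over $\Fq$, and $N(h)$ is conjugate in $H$ to $(hF)^m=hF(h)\cdots F^{m-1}(h)$. For $m=1$, composition with $N$ is the twisting operator of \cite{Chen}.

\vspace{2mm} The twisted character of a representation $\Theta$ of $\widetilde H$ is the function $t_\Theta(h)=\Tr\Theta(hF)$ on $H^{F^m}$. We have
\begin{equation}\label{eq:twisted}
\langle t_\Theta,t_{\Theta'}\rangle=\Tr\big(F\mid\Hom_{H^{F^m}}(\Theta',\Theta)\big),
\end{equation}
which is an algebraic integer. Choosing an extension of each $F$-stable irreducible representation of $H^{F^m}$, we get an orthonormal basis of the space of functions $f\circ N$.

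\begin{defi}
The group $H$ has the lifting property if, for each $\rho\in\Irr(H^F)$, the function $\Tr\rho\circ N$ is a root of unity times one of these basis elements. The corresponding irreducible representation of $H^{F^m}$ is denoted by $\rho^{(m)}$.
\end{defi}

Note that $\rho\mapsto\rho^{(m)}$ is injective. A commutative $H$ has the lifting property, with $\rho^{(m)}=\rho\circ N$, and the property is inherited by direct products.

\begin{lemm}\label{lemm:integral}
The group $H$ has the lifting property if and only if all the inner products $\langle t_\Theta,\Tr\rho\circ N\rangle$ are algebraic integers.
\end{lemm}
\begin{proof}
Necessity follows from \eqref{eq:twisted}. Conversely, the coordinates $a_i$ of $\Tr\rho\circ N$ in the above basis are cyclotomic integers with $\sum|a_i|^2=1$, and this equation is preserved by Galois automorphisms. A non-zero algebraic integer has a conjugate of absolute value at least $1$. So exactly one $a_i$ is non-zero, and it is a root of unity by Kronecker's theorem.
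\end{proof}

\begin{lemm}\label{lemm:functorial}
Let $\varphi\colon H\to H'$ be a homomorphism over $\Fq$ between groups with the lifting property. If $\tau\in\Irr(H^F)$ occurs in $\rho\circ\varphi$, where $\rho\in\Irr(H'^F)$, then $\tau^{(m)}$ occurs in $\rho^{(m)}\circ\varphi$.
\end{lemm}
\begin{proof}
By the isometry and \eqref{eq:twisted}, the multiplicity of $\tau$ in $\rho\circ\varphi$ is a root of unity times the trace of $F$ on $\Hom_{H^{F^m}}(\tau^{(m)},\rho^{(m)}\circ\varphi)$.
\end{proof}

\begin{prop}\label{prop:lifting}
If $A$ is a finite dimensional $\Fq$-algebra, then $H=(A\otimes\overline{\mathbb{F}}_q)^\times$ has the lifting property.
\end{prop}
\begin{proof}
(1) Let $A=M_a(\mathbb{F}_{q^e})$. The algebra $\mathbb{F}_{q^e}\otimes\mathbb{F}_{q^m}$ is a product of $\delta$ copies of a field $k'$, permuted cyclically by $F$. On the first copy $F^\delta$ acts as a generator $s$ of $\mathrm{Gal}(k'/\mathbb{F}_{q^e})$, a group of order $\mu=m/\delta$.

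Let $\rho\in\Irr(\GL_a(\mathbb{F}_{q^e}))$. Shintani's theorem \cite{Shintani} gives a representation $\Theta$ of $\GL_a(k')\rtimes\langle s\rangle$ with $\Tr\Theta(x)=\pm\Tr\rho(x^\mu)$ for all $x$ in the coset of the Frobenius element. Here the sign is constant, and $x^\mu$ is replaced by a conjugate in $\GL_a(\mathbb{F}_{q^e})$. Raising $x$ to a power prime to the group order changes both sides by the same Galois automorphism, so the identity also holds on the coset of $s$. The tensor induction of $\Theta$ to $\widetilde H$ has trace at $hF$ equal to the trace of $\Theta$ at the first component of $(hF)^\delta$. Hence its twisted character is $\pm\Tr\rho\circ N$, and Lemma~\ref{lemm:integral} applies. Taking products, we get the assertion for all semisimple $A$.

\vspace{2mm} (2) We show that $H=1+J\otimes\overline{\mathbb{F}}_q$ has the lifting property when $J$ is a nilpotent algebra. By Halasi's theorem \cite{Halasi}, every irreducible representation of $1+J$ is induced from a linear character $\lambda$ of $1+J'$, for a subalgebra $J'$. By Frobenius reciprocity, Lemma~\ref{lemm:integral} and \eqref{eq:twisted}, it suffices to show that $\lambda\circ N$ is a homomorphism on $1+J'\otimes\mathbb{F}_{q^m}$; it is then automatically $F$-stable.

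Consider the local ring $B=\Fq\oplus J'$ and the Dieudonn\'e determinant $\det\colon\GL_m(B)\to(B^\times)^{\mathrm{ab}}$; see \cite[\S2.2]{Rosenberg}. For $h\in1+J'\otimes\mathbb{F}_{q^m}$, the map $hF$ is an automorphism of the free right $B$-module $B\otimes\mathbb{F}_{q^m}$. Over $\overline{\mathbb{F}}_q$ this module splits into $m$ summands of rank one, which $hF$ permutes cyclically. So $hF$ becomes conjugate to the matrix
$$c(g)\colon e_1\mapsto e_2\mapsto\cdots\mapsto e_m\mapsto e_1g,\qquad g\in N(h).$$
By the Noether--Deuring theorem, $hF$ and $c(g)$ are already conjugate in $\GL_m(B)$. Comparing with $h=1$ we get $\det h=g$. As $B^\times=\Fq^\times\times(1+J')$, we can extend $\lambda$ to $B^\times$, and $\lambda\circ N=\lambda\circ\det$ is a homomorphism.

\vspace{2mm} (3) Let $A$ be arbitrary, and write $t_\Theta=f\circ N$. By Brauer's induction theorem and Lemma~\ref{lemm:integral}, it suffices to show that the restriction of $f$ to each elementary subgroup $\langle x\rangle\times P$ is a combination of characters with algebraic integer coefficients. Here $P$ is an $\ell$-group for some prime $\ell$.

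Let $H_1$ be the unit group of $\overline{\mathbb{F}}_q[x]$. If $\ell\nmid q$, then $P$ spans a semisimple subalgebra of $A$; let $H_2$ be its algebraic group of units. If $\ell\mid q$, then the elements $g-1$ with $g\in P$ span a nilpotent algebra $J$; let $H_2=1+J\otimes\overline{\mathbb{F}}_q$. In both cases $H_1\times H_2$ has the lifting property, and the inclusion of $\langle x\rangle\times P$ factors through the multiplication homomorphism $H_1\times H_2\to H$. The pullback of $f$ to $H_1^F\times H_2^F$ has the required form by Lemma~\ref{lemm:integral}.
\end{proof}

\section{Groups over local rings}\label{sec:local}

From now on $r\geq2$. We put $\cO=\Fq[[\pi]]$, $M=M_n(\cO_r)$ and $G=(M\otimes\overline{\mathbb{F}}_q)^\times$, so that $G^F=\GL_n(\cO_r)$. Centralisers in $G$ are connected, so $N$ is the identity for $m=1$ (see \cite[\S4]{Chen}), and $\rho^{(1)}=\rho$.

Fix an additive character $\psi$ of $\cO_r$ which is non-trivial on $\pi^{r-1}\cO_r$. The pairing $\psi(\tr xy)$ on $M$ is perfect. Everything below applies equally to $G^{F^m}=\GL_n(\cO_{r,m})$, where $\cO_{r,m}=\cO_r\otimes\mathbb{F}_{q^m}$; there we use the composite of $\psi$ with the trace to $\cO_r$.

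\vspace{2mm} Let $K^i=1+\pi^iM$, $l=\lceil r/2\rceil$ and $l'=\lfloor r/2\rfloor$. The characters of the abelian group $K^l$ are
$$\psi_X(1+y)=\psi(\tr Xy),$$
where $X\in M$ matters only modulo $\pi^{l'}$. The $\psi_X$ occurring in an irreducible representation form one conjugacy class, its orbit. The representation is called regular if $X$ has a cyclic vector modulo $\pi$. By Lemma~\ref{lemm:functorial}, if $\rho$ contains $\psi_X$ then so does $\rho^{(m)}$. In particular, lifts of regular representations are regular.

By the construction of regular representations in \cite{Hill} and \cite{SS}, a regular $\psi_X$ lies under exactly $|\cO_l[X]^\times|$ irreducible representations. There are $q^{2n}-q^{2n-1}$ pairs consisting of a monic $f\in\Fq[x]$ of degree $n$ and a unit modulo $f$. So the number of regular representations is $q^{rn}-q^{rn-1}$. We use this only for counting the series.

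\begin{defi}
For $\rho\in\Irr(G^F)$ and a character $\chi$ of $\cO_r^\times$, the Gauss sum $\gamma(\rho,\chi)$ is the scalar
$$|M|^{-1/2}\sum_{g\in G^F}\psi(\tr g)\,\chi(\det g)\,\rho(g).$$
For $n=1$ we write $\mathsf g(\chi)=\gamma(1,\chi)$.
\end{defi}

We call $c\in\cO_r$ a parameter of $\chi$ if $\chi(1+a)=\psi(ca)$ for all $a\in\pi^l\cO_r$. Every $\chi$ has a parameter, and every $c$ is a parameter of some $\chi$. The next lemma is the usual stationary phase computation for Gauss sums; compare \cite{BF}.

\begin{lemm}\label{lemm:stationary}
Suppose that $\rho$ contains $\psi_X$, with isotypic space $V$. Let $c$ be a parameter of $\chi$, and put $g_c=-(X+c)$. If $g_c$ is not invertible, then $\gamma(\rho,\chi)=0$. If $g_c$ is invertible, then $|\gamma(\rho,\chi)|=1$ and
\begin{equation}\label{eq:stationary}
\gamma(\rho,\chi)\,v=|M|^{-1/2}\sum_{g\in g_cK^{l'}}\psi(\tr g)\,\chi(\det g)\,\rho(g)v\qquad(v\in V).
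\end{equation}
If $q\geq2n$, the function $\gamma(\rho,-)$ determines the characteristic polynomial of $X$ modulo $\pi^{l'}$.
\end{lemm}
\begin{proof}
Fix a unit vector $v\in V$ for an invariant inner product, and for $y\in M$ put
$$W(y)=\sum_{g\in G^F}\psi(\tr yg)\,\chi(\det g)\,\rho(g)v.$$
Replacing $g$ by $g(1+z)$ with $z\in\pi^lM$ multiplies the summand by $\psi(\tr(yg+c+X)z)$. Averaging over $z$, we see that only the $g$ with $yg\equiv g_c$ modulo $\pi^{l'}$ contribute. For $y=1$ this gives the vanishing and \eqref{eq:stationary}.

Let $g_c$ be invertible. Then $W(y)=0$ for non-invertible $y$, while $\|W(y)\|=\|W(1)\|$ for invertible $y$. Parseval's formula gives $\sum_y\|W(y)\|^2=|M||G^F|$, whence $|\gamma(\rho,\chi)|=1$.

If $\chi'$ is trivial on $1+\pi^{l'}\cO_r$, then \eqref{eq:stationary} gives $\gamma(\rho,\chi\chi')=\chi'(\det g_c)\gamma(\rho,\chi)$. So $\gamma(\rho,-)$ tells us for which $c$ the element $\det(X+c)$ is a unit, and determines it modulo $\pi^{l'}$ for these $c$. They represent at least $q-n\geq n$ residue classes, and we conclude by interpolation.
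\end{proof}

\begin{prop}\label{prop:converse}
Assume that $q\geq(n+1)^2$. If $\sigma$ and $\sigma'$ are regular and $\gamma(\sigma,\chi)=\gamma(\sigma',\chi)$ for all $\chi$, then $\sigma\cong\sigma'$.
\end{prop}
\begin{proof}
A cyclic matrix is determined up to conjugacy by its characteristic polynomial. So by Lemma~\ref{lemm:stationary}, $\sigma$ and $\sigma'$ contain a common $\psi_X$. Its stabiliser is $S=CK^{l'}$, where $C=\cO_r[X]^\times$. By Clifford theory, the $\psi_X$-isotypic spaces $V$ and $V'$ are irreducible representations of $S$ inducing $\sigma$ and $\sigma'$. It suffices to show that $V\cong V'$. We call $c\in\cO_r$ admissible if $g_c$ is invertible, and we use a bar for reduction modulo $\pi$.

\vspace{2mm} (1) \emph{The elements $\bar g_c^{-1}$ span $\Fq[\bar X]$, and the elements $g_c$ generate $C$.} We have $\Fq[\bar X]=\Fq[x]/f$ with $\deg f=n$. Take $n$ admissible $c$ with distinct residues. A linear relation between the $(x+\bar c)^{-1}$ modulo $f$ would give a non-zero multiple of $f$ of degree less than $n$. This proves the first assertion.

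For a non-trivial character $\eta$ of $(\Fq[x]/f)^\times$, extended by zero, Weil's bound (see \cite[Ch.~4]{Rosen}) states that
$$\Big|\sum_{\bar c\in\Fq}\eta(x+\bar c)\Big|\leq(n-1)\sqrt q.$$
As $(n-1)\sqrt q<q-n$, the character $\eta$ cannot be trivial on all the $\bar g_c$. So these generate $\Fq[\bar X]^\times$. For $j\geq1$, the elements
$$g_{c+\pi^ja}\,g_c^{-1}=1-\pi^ja\,g_c^{-1}\qquad(a\in\cO_r)$$
generate $(C\cap K^j)/(C\cap K^{j+1})$ by the first assertion. This proves the second one.

\vspace{2mm} (2) \emph{Reduction to $K^{l'}$.} For admissible $c$, choose $\chi$ with parameter $c$. By \eqref{eq:stationary}, there is an element $\beta\in\mathbb{C}[K^{l'}]$, the same for $V$ and $V'$, such that $g_c^{-1}$ acts on both spaces as $\gamma(\sigma,\chi)^{-1}\beta$. By (1) it follows that $V$ and $V'$ are irreducible under $K^{l'}$, and that any $K^{l'}$-isomorphism between them is an $S$-isomorphism. If $r$ is even, then $K^{l'}=K^l$ acts on both by $\psi_X$, and we are done.

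\vspace{2mm} (3) \emph{The odd case.} Now $2l'=r-1$. The group $K^l$ is central in $K^{l'}$, and the commutator pairing on $K^{l'}/K^l\cong M_n(\Fq)$ defined by $\psi_X$ is $\psi(\pi^{r-1}\tr X[y,y'])$. Its radical is $\Fq[\bar X]$. Let $Z\subseteq K^{l'}$ be the preimage of the radical. An irreducible representation of $K^{l'}$ above $\psi_X$ is determined by the character through which $Z$ acts. Let $\xi$ be this character for $V$. By (1), it suffices to recover from $\gamma(\sigma,-)$ the values of $\xi$ at the elements
$$z=1+\pi^{l'}b\,g_c^{-1}\qquad(b\in\cO_r,\ c\text{ admissible}).$$

Choose $\chi$ with parameter $c$, and $\chi'$ with $\chi'(1+\pi^{l'}a)=\psi(\pi^{r-1}ba)$ for all $a$. Then $\chi\chi'$ also has parameter $c$. For $g=g_c(1+\pi^{l'}y)$ we have
$$\tr(gz)=\tr g+\pi^{l'}bn+\pi^{r-1}b\tr y\qquad\text{and}\qquad\chi'(\det g)=\chi'(\det g_c)\,\psi(\pi^{r-1}b\tr y).$$
So the substitution $g\mapsto gz$ in \eqref{eq:stationary} yields
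$$\gamma(\sigma,\chi)=\psi(\pi^{l'}bn)\,\chi'(\det g_c)^{-1}\,\chi(\det z)\,\xi(z)\,\gamma(\sigma,\chi\chi').$$
Both Gauss sums are non-zero, so they determine $\xi(z)$.
\end{proof}

We next compute Gauss sums by restriction to subalgebras. For an $\cO_r$-subalgebra $A\subseteq M$ put $A^\perp=\{y\in M\mid\tr(yA)=0\}$. This is also the annihilator of $A$ for the pairing $\psi(\tr xy)$, so $A^{\perp\perp}=A$ and $|A||A^\perp|=|M|$.

\begin{defi}
We call $A$ coisotropic if $A^\perp$ is a nilpotent ideal of $A$, and $\det(1+y)=1$ for all $y\in A^\perp\otimes\mathbb{F}_{q^m}$ and all $m$.
\end{defi}

In this case $\tr$ and $\det$ are defined on the units of $\overline A=A/A^\perp$. For $\tau\in\Irr(\overline A{}^\times)$ we let $\gamma_{\overline A}(\tau,\chi)$ be the scalar
$$|\overline A|^{-1/2}\sum_{g\in\overline A{}^\times}\psi(\tr g)\,\chi(\det g)\,\tau(g).$$

\begin{lemm}\label{lemm:coisotropic}
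Let $A$ be coisotropic, and suppose that the inflation of $\tau\in\Irr(\overline A{}^\times)$ occurs in $\rho|_{A^\times}$. Then for all $m$ and all characters $\chi$ of $\cO_{r,m}^\times$ we have
$$\gamma(\rho^{(m)},\chi)=\gamma_{\overline A\otimes\mathbb{F}_{q^m}}(\tau^{(m)},\chi).$$
\end{lemm}
\begin{proof}
By Proposition~\ref{prop:lifting} and Lemma~\ref{lemm:functorial}, the inflation of $\tau^{(m)}$ occurs in $\rho^{(m)}$. So we can assume that $m=1$. Apply the sum defining $\gamma(\rho,\chi)$ to a vector in a copy of $\tau$. Replacing $g$ by $g(1+y)$ with $y\in A^\perp$ multiplies the summand by $\psi(\tr gy)$. So only $g\in G^F\cap A=A^\times$ contribute. The fibres of $A^\times\to\overline A{}^\times$ have $|A^\perp|$ elements, and $|M|^{-1/2}|A^\perp|=|\overline A|^{-1/2}$.
\end{proof}

\section{Lusztig series}\label{sec:series}

\begin{defi}
Two irreducible representations $\rho$ and $\rho'$ of $G^F$ lie in the same series if $\gamma(\rho^{(m)},\chi)=\gamma(\rho'^{(m)},\chi)$ for all $m\geq1$ and all characters $\chi$ of $\cO_{r,m}^\times$.
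\end{defi}

Let $\mathbb K=\Fq((\pi))$. For a lattice $\Lambda\subseteq\mathbb K^n$ put $P_\Lambda=\mathrm{Aut}(\Lambda)$ and $P_\Lambda^r=1+\pi^r\End(\Lambda)$. After choosing a basis of $\Lambda$, a representation of $G^F$ becomes a representation of $P_\Lambda/P_\Lambda^r$, whose isomorphism class does not depend on the basis. We say that $\rho,\rho'\in\Irr(G^F)$ \emph{intertwine} if, for some $\Lambda$ and $\Lambda'$, the representation $\rho$ of $P_\Lambda$ and the representation $\rho'$ of $P_{\Lambda'}$ have a common constituent on $P_\Lambda\cap P_{\Lambda'}$.

\begin{lemm}\label{lemm:intertwine}
If $\rho$ and $\rho'$ intertwine, then they lie in the same series.
\end{lemm}
\begin{proof}
Put $\mathfrak m=\End(\Lambda)$, $\mathfrak m'=\End(\Lambda')$ and $\mathfrak a=\mathfrak m\cap\mathfrak m'$, so that $\mathfrak a^\times=P_\Lambda\cap P_{\Lambda'}$. Consider the ideals $I=\mathfrak m'\cap\pi^r\mathfrak m$ and $I'=\mathfrak m\cap\pi^r\mathfrak m'$ of $\mathfrak a$. Let $A=\mathfrak a/I$, a subalgebra of $\mathfrak m/\pi^r\mathfrak m\cong M$.

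Both $\mathfrak m$ and $\mathfrak m'$ are self-dual for the trace form, so the dual of $\mathfrak a$ is $\mathfrak m+\mathfrak m'$. Hence $A^\perp$ is the image of
$$\mathfrak m\cap\pi^r(\mathfrak m+\mathfrak m')=\pi^r\mathfrak m+I'.$$
As $I'\subseteq\pi^r\mathfrak m'$, this image is a nilpotent ideal of $A$, and $\det(1+I')\subseteq1+\pi^r\cO$. The same holds over $\mathbb{F}_{q^m}$. So $A$ is coisotropic, with $\overline A=\mathfrak a/(I+I')$.

The algebra $\overline A$, its trace and its determinant are symmetric in $\Lambda$ and $\Lambda'$. A common constituent $\tau$ is trivial on $1+I$ and on $1+I'$, so it is a representation of $\overline A{}^\times$. Now apply Lemma~\ref{lemm:coisotropic} to both $\rho$ and $\rho'$.
\end{proof}

Let $\mathbf U\subseteq\GL_n$ be the upper unitriangular group. The next lemma carries over to $\cO_r$ the existence of degenerate Gelfand--Graev models over a finite field (see \cite{Zelevinsky}).

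\begin{lemm}\label{lemm:Whittaker}
Every $\rho\in\Irr(G^F)$ contains a character of $\mathbf U(\cO_r)$ of the form $u\mapsto\psi(\sum_ja_ju_{j,j+1})$ with $a_j\in\cO_r$. If all the $a_j$ can be taken to be $1$, then $\rho$ is regular.
\end{lemm}
\begin{proof}
Let $Q_n=\GL_{n-1}(\cO_r)\ltimes\cO_r^{n-1}$ be the group of matrices with last row $(0,\dots,0,1)$. We prove the first assertion for every non-zero representation of $Q_n$, by induction on $n$. Choose a character of $\cO_r^{n-1}$ occurring in it. After conjugating by $\GL_{n-1}(\cO_r)$, we can assume that this character depends only on the last coordinate. Its isotypic space is then stable under $Q_{n-1}$, and the induction hypothesis applies.

If all $a_j=1$, then restriction to $\mathbf U(\cO_r)\cap K^{r-1}$ shows that the orbit contains an $X$ with $X_{j+1,j}\equiv1$, and $X_{ij}\equiv0$ for $i>j+1$, modulo $\pi$. Such a matrix is cyclic.
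\end{proof}

We now change the lattice so that this character becomes non-degenerate. The same device is used for $p$-adic Whittaker models in \cite{Rodier}.

\begin{prop}\label{prop:exists}
Every $\rho\in\Irr(G^F)$ intertwines with a regular representation.
\end{prop}
\begin{proof}
Take an eigenvector $v$ as in Lemma~\ref{lemm:Whittaker}, and lift the $a_j$ to non-zero elements of $\cO$. View $\psi$ as a character of $\cO$ and extend it to $\mathbb K$. Then $\eta(u)=\psi(\sum a_ju_{j,j+1})$ is a character of $\mathbf U(\mathbb K)$.

Choose $t=\mathrm{diag}(t_1,\dots,t_n)$ with $t_{j+1}=a_jt_j$. Put $\Lambda=\cO^n$ and $\Lambda'=t\Lambda$. We write $P,P',P'^r$ for $P_\Lambda,P_{\Lambda'},P_{\Lambda'}^r$, and keep the notation $\mathfrak m,\mathfrak m',\mathfrak a$. The group $U'=\mathbf U(\mathbb K)\cap P'=t\mathbf U(\cO)t^{-1}$ contains $\mathbf U(\cO)$, and
\begin{equation}\label{eq:eta}
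\eta(tut^{-1})=\psi\Big(\sum_ju_{j,j+1}\Big)\qquad(u\in\mathbf U(\cO)).
\end{equation}
In particular, $\eta$ is trivial on $U'\cap P'^r$.

The entries of $\mathfrak m'$ on and below the diagonal lie in $\cO$. So every element of $P\cap P'^r$ is congruent modulo $\pi^r\mathfrak m$ to its upper unitriangular part, which lies in $\mathbf U(\cO)\cap P'^r$. Hence $v$ belongs to the space $W$ of vectors fixed by $P\cap P'^r$. This space is a representation of $P\cap P'$, and we extend it to $H=(P\cap P')P'^r$ by letting $P'^r$ act trivially.

Let $u\in U'\cap H$. Then $u\in\mathfrak a+\pi^r\mathfrak m'$. Both lattices are defined by conditions on individual entries, so $u=u_0u_1$ with $u_0\in\mathbf U(\cO)$ and $u_1\in U'\cap P'^r$. Therefore $u$ acts on $v$ by $\eta(u_0)=\eta(u)$. By Mackey's formula, $\Ind_H^{P'}W$ contains $\eta|_{U'}$.

Let $\sigma$ be an irreducible constituent of $\Ind_H^{P'}W$ containing $\eta|_{U'}$. It is trivial on $P'^r$, and it is regular by \eqref{eq:eta} and Lemma~\ref{lemm:Whittaker}. By Frobenius reciprocity, $\sigma$ and $\rho$ have a common constituent on $P\cap P'$.
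\end{proof}

\begin{thm}\label{thm:main}
Let $n\geq1$, $r\geq2$ and $q$ be arbitrary.
\begin{itemize}
\item[(i)] Every series of $\GL_n(\cO_r)$ contains exactly one regular representation. In particular, there are $q^{rn}-q^{rn-1}$ series.
\item[(ii)] Fix one $m$ with $q^m\geq(n+1)^2$. Then $\rho$ and $\rho'$ lie in the same series if and only if $\gamma(\rho^{(m)},-)=\gamma(\rho'^{(m)},-)$.
\item[(iii)] If $\Pi$ is an irreducible smooth representation of $\GL_n(\mathbb K)$, then all the irreducible representations of $\GL_n(\cO_r)$ occurring in $\Pi|_{\GL_n(\cO)}$ lie in one series. The partition into series is the finest partition with this property.
\end{itemize}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:exists} and Lemma~\ref{lemm:intertwine}, every series contains a regular representation. Let $\rho$ and $\rho'$ satisfy the equality in (ii), and let $\sigma$ and $\sigma'$ be any regular members of their series. Then $\sigma^{(m)}$ and $\sigma'^{(m)}$ are regular and have the same Gauss sums. So they are isomorphic by Proposition~\ref{prop:converse}, and hence $\sigma\cong\sigma'$. This proves (i) and (ii).

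\vspace{2mm} For (iii) put $P=\GL_n(\cO)$. Suppose that $\rho$ and $\rho'$ occur in $\Pi$. The translates of a copy of $\rho$ span $\Pi$, so one of them, say by $g$, has a non-zero projection to the $\rho'$-isotypic space. This projection commutes with $P\cap gPg^{-1}$. So $\rho$ and $\rho'$ intertwine, and Lemma~\ref{lemm:intertwine} applies.

It remains to show that every $\rho$ occurs in some $\Pi$ together with the regular member $\sigma$ of its series. Take $P'$ as in the proof of Proposition~\ref{prop:exists}. Let $e$ and $e'$ be the idempotents of $(P,\rho)$ and $(P',\sigma)$ in the Hecke algebra $\mathcal H$ of $\GL_n(\mathbb K)$. The module $\mathcal He$ contains the compact induction of $\rho$, whose restriction to $P'$ contains $\sigma$ by Mackey's formula. So there is a non-zero $f\in e'\mathcal He$. By the separation lemma \cite[2.20]{BZ}, some irreducible smooth $\Pi$ satisfies $\Pi(f)\neq0$. As $P'$ is conjugate to $P$, both $\rho$ and $\sigma$ occur in $\Pi|_P$.
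\end{proof}

Applying Lemma~\ref{lemm:stationary} over a large extension of $\Fq$, we also get:

\begin{coro}\label{coro:charpoly}
The characteristic polynomial of the orbit, taken modulo $\pi^{\lfloor r/2\rfloor}$, is constant on each series.
\end{coro}

\begin{remark}\label{rem:mixed}
Theorem~\ref{thm:main} holds for any compact discrete valuation ring $\cO$ with residue field $\Fq$. One replaces the extension of scalars to $\mathbb{F}_{q^m}$ by the unramified extension of degree $m$, and restricts $m$ to be $1$ or a prime not dividing $q\prod_{i\leq n}(q^i-1)$. Indeed, the characteristic of $\cO$ was used only in Section~\ref{sec:pre}. Such a prime $m$ does not divide the order of any subquotient of $\GL_n(\cO_{r,m})$. So $hF$ is conjugate to $cF$ for an $F$-fixed $c$, unique up to conjugacy, and we can define $N(h)=c^m$. This norm has the properties used above, and the lifting property is then Glauberman's theorem \cite[13.6]{Isaacs}.
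\end{remark}

\section{Deligne--Lusztig constructions}\label{sec:DL}

We identify $\overline{\mathbb{Q}}_\ell$ with $\mathbb{C}$, and we say that $\rho$ occurs in a virtual representation if its multiplicity is non-zero. In both constructions below we count fixed points by Shintani's change of variables, as in \cite{DM}, and then apply the following lemma.

\begin{lemm}\label{lemm:descent}
Let $f$ be a class function on $G^F$ such that $f\circ N=\sum_i\phi_i$ on $G^{F^m}$. Suppose that $\phi_i(sh)=\lambda_i(s)\phi_i(h)$ for all $s$ in a subgroup $S_i\subseteq G^{F^m}$, where $\lambda_i$ is a linear character of $S_i$. If $\langle f,\Tr\rho\rangle\neq0$, then $\rho^{(m)}|_{S_i}$ contains $\lambda_i$ for some $i$.
\end{lemm}
\begin{proof}
Some $\phi_i$ is not orthogonal to the twisted character of $\rho^{(m)}$. So the operator $\sum_h\overline{\phi_i(h)}\rho^{(m)}(h)$ is non-zero, and $S_i$ acts on its image by $\lambda_i$.
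\end{proof}

Let $T\subseteq G$ be the $F$-stable group given by a maximal torus of $\GL_n$ over $\overline{\mathbb{F}}_q[[\pi]]/\pi^r$. Let $U$ and $U^-$ be given by the unipotent radicals of two opposite Borel subgroups containing this torus. For $0\leq b\leq r$ let $U^{b,r-b}=U^b(U^-)^{r-b}$, where the superscripts denote congruence subgroups. Following \cite{Lusztig} and \cite[\S4]{Chen}, put
$$Y=\{x\in G\mid x^{-1}F(x)\in FU^{b,r-b}\}\qquad\text{and}\qquad R_{T,U,b}^\theta=\sum_i(-1)^iH_c^i(Y,\overline{\mathbb{Q}}_\ell)_\theta,$$
where $\theta$ is a character of $T^F$. Here $(g,t)\in G^F\times T^F$ acts by pullback along $x\mapsto g^{-1}xt^{-1}$. Lusztig's representations are those with $b=0$.

We say that $m$ splits $T$ if $F^m$ fixes each of the $n$ eigenlines of $T$. Then $T^{F^m}\cong(\cO_{r,m}^\times)^n$. Writing $\theta\circ N=\theta_1\otimes\cdots\otimes\theta_n$, we define a function on the characters of $\cO_{r,m}^\times$ by
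$$\Gamma_m(T,\theta)\colon\chi\longmapsto\mathsf g(\theta_1\chi)\cdots\mathsf g(\theta_n\chi).$$

\begin{thm}\label{thm:DL}
Let $\rho$ and $\rho'$ occur in $R_{T,U,b}^\theta$ and $R_{T',U',b'}^{\theta'}$, respectively. Let $m$ split $T$ and $T'$, with $q^m\geq(n+1)^2$. Then $\rho$ and $\rho'$ lie in the same series if and only if
$$\Gamma_m(T,\theta)=\Gamma_m(T',\theta').$$
In particular, $R_{T,U,b}^\theta$ is supported on a single series, which does not depend on $U$ or $b$.
\end{thm}
\begin{proof}
Let $\mathfrak t$, $\mathfrak n$ and $\mathfrak n^-$ be the diagonal, strictly upper triangular and strictly lower triangular matrices in $M$. The algebra $A_b=\mathfrak t+\pi^b\mathfrak n+\pi^{r-b}\mathfrak n^-$ has
$$A_b^\perp=\pi^b\mathfrak n+\pi^{r-b}\mathfrak n^-\qquad\text{and}\qquad1+A_b^\perp=(1+\pi^b\mathfrak n)(1+\pi^{r-b}\mathfrak n^-).$$
So it is coisotropic, with $\overline{A_b}=\cO_r^n$. Let $d$ be a multiple of $m$. The group $S_d=(T\cdot FU^{b,r-b})^{F^d}$ is conjugate in $G^{F^d}$ to $(A_b\otimes\mathbb{F}_{q^d})^\times$. Let $\theta^{(d)}$ denote the inflation of $\theta\circ N$ to $S_d$. By Lemma~\ref{lemm:coisotropic}, an irreducible representation of $G^{F^d}$ containing $\theta^{(d)}$ has the Gauss sums $\Gamma_d(T,\theta)$.

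\vspace{2mm} The endomorphism $F^d$ of $Y$ commutes with $G^F\times T^F$. By the trace formula, the trace of $(g,t)F^d$ on the alternating sum of the cohomology is
$$\nu(g,t)=\#\{x\in Y\mid F^d(x)=gxt\}.$$
Write $g=F^d(a)a^{-1}$ and $t=F^d(s)s^{-1}$, with $a\in G$ and $s\in T$. Put $h=a^{-1}F(a)\in G^{F^d}$ and $t_0=s^{-1}F(s)\in T^{F^d}$, so that $g\in N(h)$ and $t=N(t_0)$. The substitution $x=azs$ gives
$$\nu(g,t)=\#\{z\in G^{F^d}\mid z^{-1}hF(z)\in t_0^{-1}FU^{b,r-b}\}.$$
Every $t_0\in T^{F^d}$ arises in this way. Hence the trace $f_d(g)$ of $gF^d$ on $R_{T,U,b}^\theta$ satisfies
$$f_d(N(h))=\frac1{|T^{F^d}|}\sum_{t_0\in T^{F^d}}\theta(N(t_0))^{-1}\nu(g,N(t_0))=\frac1{|T^{F^d}|}\sum_{z\in G^{F^d}}\theta^{(d)}(z^{-1}hF(z)),$$
where $\theta^{(d)}$ is extended by zero outside $S_d$. We can apply Lemma~\ref{lemm:descent} with the subgroups $zS_dz^{-1}$. It shows that, if $\langle f_d,\Tr\rho\rangle\neq0$, then $\gamma(\rho^{(d)},-)=\Gamma_d(T,\theta)$.

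Define $f'_d$ in the same way for $R_{T',U',b'}^{\theta'}$. As a function of $j\geq0$, the product
$$\langle f_{mj},\Tr\rho\rangle\,\langle f'_{mj},\Tr\rho'\rangle$$
is a linear combination of exponentials $\lambda^j$ with $\lambda\neq0$. It is non-zero at $j=0$ by assumption, hence also at some $j\geq1$. For $d=mj$, Theorem~\ref{thm:main}(ii) now shows that $\rho$ and $\rho'$ lie in the same series if and only if $\Gamma_d(T,\theta)=\Gamma_d(T',\theta')$.

\vspace{2mm} Finally we pass from $d$ to $m$. Choose $\tau,\tau'\in\Irr(G^{F^m})$ containing $\theta^{(m)}$ and $\theta'^{(m)}$, and regard $\mathbb{F}_{q^m}$ as the base field. By Lemma~\ref{lemm:coisotropic}, the Gauss sums of $\tau$ and $\tau'$ are given by $\Gamma_m$, and those of their lifts to $G^{F^d}$ by $\Gamma_d$. By Theorem~\ref{thm:main}(ii), the equality for $m$ and the equality for $d$ both say that $\tau$ and $\tau'$ lie in the same series.
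\end{proof}

For the split torus the resulting disjointness criterion is exact. Let $B\subseteq G$ be the upper triangular subgroup and $T$ the diagonal one.

\begin{coro}\label{coro:principal}
Let $q^m\geq(n+1)^2$. The representations $\Ind_{B^F}^{G^F}\theta$ and $\Ind_{B^F}^{G^F}\theta'$ have a common constituent if and only if $\Gamma_m(T,\theta)=\Gamma_m(T,\theta')$.
\end{coro}
\begin{proof}
By Lemma~\ref{lemm:coisotropic}, each of them is supported on one series, and the equality says that the two series coincide. By Mackey's formula for the big cell, each of them contains every character of $\mathbf U(\cO_r)$. So by Lemma~\ref{lemm:Whittaker} it contains the regular member of its series, which is unique.
\end{proof}

We turn to Springer fibres. View $V=\cO_r^n$ as a vector space over $\Fq$, let $e$ be the multiplication by $\pi$, and put $u=1+e$. Then $G$ is the centraliser of $u$ in $\GL_{nr}$, and it acts on the Springer fibre $\mathcal B_u$ of complete flags fixed by $u$. For $w\in S_{nr}$, let $\mathcal B_{u,w}$ be the variety of the flags $\mathcal F\in\mathcal B_u$ such that $(\mathcal F,F(\mathcal F))$ is in relative position $w$. The virtual representation of $G^F$ introduced in \cite[\S4]{Chen} is
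$$R_{u,w}=\sum_i(-1)^iH_c^i(\mathcal B_{u,w},\overline{\mathbb{Q}}_\ell).$$

\begin{lemm}\label{lemm:flag}
For $\mathcal F\in\mathcal B_u^F$, the algebra $A\subseteq M$ of elements preserving $\mathcal F$ is coisotropic.
\end{lemm}
\begin{proof}
Let $\mathfrak u\subseteq\End_{\Fq}(V)$ consist of the maps which are strictly triangular for $\mathcal F$. Define
$$\kappa\colon\End_{\Fq}(V)\longrightarrow M,\qquad\kappa(y)=\sum_{i+j=r-1}e^iye^j.$$
For $x\in M$, the trace of $xy$ over $\Fq$ is the coefficient of $\pi^{r-1}$ in $\tr(x\kappa(y))$, as one checks on matrix units. Now $A$ consists of the $x\in M$ for which this trace vanishes for all $y\in\mathfrak u$. Hence $A^\perp=\kappa(\mathfrak u)$. This is an $A$-bimodule contained in $M\cap\mathfrak u$, so it is a nilpotent ideal of $A$.

Regard $V\otimes_{\Fq}\cO_r$ as an $\cO_r$-module through the second factor. The maps
$$\alpha\colon V\otimes\cO_r\to V,\ \ v\otimes\pi^j\mapsto e^jv,\qquad\quad\beta\colon V\to V\otimes\cO_r,\ \ v\mapsto\sum_{i+j=r-1}e^iv\otimes\pi^j$$
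are $\cO_r$-linear maps between free modules. We have $\alpha(y\otimes1)\beta=\kappa(y)$. For $y\in\mathfrak u$, the map $\beta\alpha(y\otimes1)=\sum e^iy\otimes\pi^j$ is strictly triangular. So Sylvester's determinant identity gives
$$\det(1+\kappa(y))=\det(1+\beta\alpha(y\otimes1))=1.$$
The same argument applies over $\mathbb{F}_{q^m}$.
\end{proof}

\begin{thm}\label{thm:Springer}
For every $w\in S_{nr}$, the virtual representation $R_{u,w}$ is supported on the series of the trivial representation. In particular, the orbit of each constituent has characteristic polynomial $x^n$ modulo $\pi^{\lfloor r/2\rfloor}$. Exactly one regular representation occurs in the family of all the $R_{u,w}$.
\end{thm}
\begin{proof}
Let $\rho$ occur in $R_{u,w}$, and let $f_m(g)$ be the trace of $gF^m$ on $R_{u,w}$. As in the proof of Theorem~\ref{thm:DL}, we can choose $m$ with $q^m\geq(n+1)^2$ and $\langle f_m,\Tr\rho\rangle\neq0$. The trace formula gives
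$$f_m(g)=\#\{\mathcal F\in\mathcal B_{u,w}\mid F^m(\mathcal F)=g\mathcal F\}.$$
Write $g=F^m(a)a^{-1}$ and $h=a^{-1}F(a)$ with $a\in G$, and substitute $\mathcal F=a\mathcal F'$. We get
$$f_m(N(h))=\sum_{\mathcal F'\in\mathcal B_u^{F^m}}\phi_{\mathcal F'}(h),$$
where $\phi_{\mathcal F'}(h)$ is $1$ if $(\mathcal F',hF(\mathcal F'))$ is in relative position $w$, and is $0$ otherwise.

Each $\phi_{\mathcal F'}$ is left invariant under the stabiliser of $\mathcal F'$ in $G^{F^m}$. By Lemma~\ref{lemm:flag}, this stabiliser is $A^\times$ for a coisotropic subalgebra $A$ of $M\otimes\mathbb{F}_{q^m}$. By Lemma~\ref{lemm:descent}, $\rho^{(m)}$ contains the trivial character of one such $A^\times$. So does the trivial representation, hence Lemma~\ref{lemm:coisotropic} gives
$$\gamma(\rho^{(m)},\chi)=\gamma_{\overline A}(1,\chi)=\gamma(1,\chi)$$
for all $\chi$. The first two assertions now follow from Theorem~\ref{thm:main}(ii) and Corollary~\ref{coro:charpoly}.

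By Theorem~\ref{thm:main}(i), at most one regular representation occurs. The submodules $\cO_r^{j-1}\oplus\pi^i\cO_r$ of $V$ form a point of $\mathcal B_u^F=\mathcal B_{u,1}$ with stabiliser $B^F$. So $R_{u,1}$ contains $\Ind_{B^F}^{G^F}1$, which has a regular constituent by the proof of Corollary~\ref{coro:principal}.
\end{proof}

\section{\texorpdfstring{$\GL_2$}{GL2} over finite dual numbers}\label{sec:expl}

Let $n=r=2$. A non-regular matrix in $M_2(\Fq)$ is scalar. So the non-regular irreducible representations are the twists, by characters of the determinant, of the representations $\rho_0$ inflated from $\GL_2(\Fq)$. Twisting permutes the series, so it suffices to treat the $\rho_0$.

\vspace{2mm} Let $\omega$ be the central character of $\rho_0$, viewed on $\Fq^\times$, and let $\chi$ have parameter $c$. By Lemma~\ref{lemm:stationary}, $\gamma(\rho_0,\chi)=0$ if $\bar c=0$, and otherwise
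$$\gamma(\rho_0,\chi)=\omega(-\bar c)\,\gamma(1,\chi)\neq0.$$
The same holds for the lifts, with $\omega\circ N$ in place of $\omega$. So the series of $\rho_0$ depends on $\omega$ only, and it determines $\omega$.

Consider $\Ind_{B^F}^{G^F}(\omega\otimes1)$, of degree $q^2+q$. It contains an inflated subrepresentation of degree $q+1$ with central character $\omega$. It also contains the regular member $\sigma_\omega$ of the series. The orbit of $\sigma_\omega$ is regular nilpotent by Corollary~\ref{coro:charpoly}, so it has $q^2-1$ elements. Hence $\sigma_\omega$ is the complement of that subrepresentation. Summarising:

\begin{coro}
Up to twist, a series of $\GL_2(\cO_2)$ with more than one element consists of all the irreducible representations of $\GL_2(\Fq)$ with a given central character $\omega$, together with the representation $\sigma_\omega$ of degree $q^2-1$. Every other series consists of one regular representation. The only primitive irreducible representation occurring in some $R_{u,w}$ is $\sigma_1$.
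\end{coro}

This agrees with Casselman's description \cite{Casselman} of the restrictions from $\GL_2(\mathbb K)$ to $\GL_2(\cO)$, as Theorem~\ref{thm:main}(iii) requires.

\vspace{2mm} We expect that, for any connected reductive group with connected centre in good characteristic, there is a partition compatible with higher Deligne--Lusztig induction and having one regular representation in each part. Our proof depends on the kernel $\psi(\tr g)$, and it does not extend to that generality.

\end{document}
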